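\documentclass[a4paper,english]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathsf{K}}
\newcommand{\Kt}{\widetilde{\mathsf{K}}^{op}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\cpoj}{\ensuremath{\omega\text{-}\mathsf{Cpo}^{\vee}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\inj}{\mathsf{in}}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0pt}

\begin{document}
\title{Saturation with and without\\ left distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-8ex}
\paragraph{Abstract}
We study when the weak behavioural equivalence of Brengos, Miculan and Peressotti is strong bisimilarity of a saturated system. They proved this for left distributive categories, and left open how left distributivity and saturation are related. We show that the two are equivalent in the presence of order enriched coproducts. For systems weighted over a semiring, left distributivity means that addition is idempotent. Our main theorem removes this hypothesis: if the semiring is naturally ordered and right multiplication preserves joins, then weak bisimulations are exactly the strong bisimulations of the system saturated in lax presheaves. Neither condition can be dropped. For each we give a finite semiring over which weak bisimilarity is not transitive, so that no reduction to strong bisimilarity exists. Transitivity also fails for continuous-state stochastic systems, for which we prove a positive result under a $\sigma$-finiteness assumption.

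\section{Introduction}

Milner's double arrow construction \cite{milner} reduces weak bisimilarity to strong bisimilarity: one closes a system under its unobservable moves and then compares states as usual. Whenever such a reduction is available, the theory of coalgebras \cite{rutten} applies. For instance, weak bisimilarity is then an equivalence relation and is itself a weak bisimulation.

Building on \cite{brengos}, Brengos, Miculan and Peressotti \cite{bmp} defined weak behavioural morphisms for an endomorphism $\alpha$ of any \cpoj-enriched category $\K$. Their main results are of two kinds. If $\K$ is \emph{left distributive}, then it admits saturation, and the weak behavioural morphisms for $\alpha$ are the strong ones for the saturated system $\alpha^*$ \cite[Thms.~3.12 and 3.20]{bmp}. A general $\K$ embeds into a left distributive category $\Kt$ of lax presheaves, where $\alpha$ has a saturation $\widehat\alpha^*$. Weak behavioural morphisms satisfy the homomorphism equation for $\widehat\alpha^*$ \emph{after both sides are projected back to $\K$} by a map $\Theta$ \cite[Def.~3.14 and Thm.~3.16]{bmp}.

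The second result is not a reduction to strong bisimilarity, because $\Theta$ retains only one instance of a family of equations. The first is a reduction, but its hypothesis excludes probabilities, rates and multiplicities. Left distributivity is still assumed in later work \cite{brengos-omega,tsampas}, and its exact relation to saturation is the open question that closes \cite{bmp}.

In this paper we answer that question and extend the reduction beyond left distributivity.
\begin{itemize}
\item In the presence of order enriched coproducts, left distributivity, saturation and correctness of the double arrow construction in $\K$ are equivalent (Theorem~\ref{thm:ld}). Without coproducts saturation is strictly weaker, but it still implies that the construction is correct (Theorem~\ref{thm:sat} and Example~\ref{ex:ccp}).
\item Consider systems weighted over a naturally ordered semiring in which right multiplication preserves joins. Our main result (Theorem~\ref{thm:main}) is that $\Theta$ can be removed: weak behavioural morphisms for $\alpha$ are exactly the strong ones for $\widehat\alpha^*$. The state space and the weights are arbitrary, and the semiring need not be idempotent, commutative or cancellative.
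\item The statement without hypotheses is false. If either condition is dropped, weak bisimilarity may fail to be transitive (Theorem~\ref{thm:nogo}), so that no other notion of saturation can work either. It also fails for the continuous-state systems of \cite{bmp} (Proposition~\ref{prop:meas}), where we recover a reduction for $\sigma$-finite weak transitions (Theorem~\ref{thm:meas}).
\end{itemize}
For discrete generative probabilistic systems a reduction is due to Sokolova, de Vink and Woracek \cite{svw}. Goncharov and Pattinson \cite{gp} put forward a reduction for weighted systems through a continuation monad. Theorem~\ref{thm:nogo} shows that it cannot hold for all continuous semirings. We compare these works with ours in Section~\ref{sec:concl}.

\paragraph{Synopsis}
Section~\ref{sec:prelim} recalls the framework of \cite{bmp}. Section~\ref{sec:main} characterises saturation and proves the main theorem. Section~\ref{sec:appl} contains applications and counterexamples, and Section~\ref{sec:concl} discusses related work and what remains open. The proof of Theorem~\ref{thm:meas} is in Appendix~\ref{sec:app}.

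\section{Preliminaries}\label{sec:prelim}

\subsection{Order enriched categories}

Throughout, $\K$ is \cpoj-enriched: its hom-sets are posets with binary joins and suprema of ascending $\omega$-chains, and composition preserves these suprema. It is \emph{left distributive} if
\begin{equation}\tag{LD}\label{LD}
k\circ(f\vee g)=k\circ f\vee k\circ g .
\end{equation}
For $\alpha\colon X\to X$ put $\alpha^*=\bigvee_n(id\vee\alpha)^n$. For $f\colon X\to Z$ let $\alpha^*_f$ be the least solution of $u=f\vee u\circ\alpha$. It is the supremum of the iterates starting from $f$, and it is the least $u$ with $f\le u$ and $u\circ\alpha\le u$.

Fix a subcategory $J$ containing all objects. The category $\K$ \emph{admits saturation with respect to $J$} if $f\circ\alpha\le\beta\circ f$ implies $f\circ\alpha^*\le\beta^*\circ f$ for all $f$ in $J$. It \emph{admits saturation} if this holds for all $f$ in $\K$.

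\subsection{Weak behavioural equivalence}

A morphism $i\colon X\to Y$ in $J$ is a \emph{strong behavioural morphism} for $\alpha$ if $i\circ\alpha=\beta\circ i$ for some $\beta\colon Y\to Y$. It is a \emph{weak behavioural morphism} if $\alpha^*_i=\beta\circ i$ for some $\beta$. Kernels of weak behavioural morphisms are \emph{weak bisimulations}. In concrete categories their union is \emph{weak bisimilarity}, written $\approx$.

We only need the representable objects $\widehat X=\K(X,-)$ of $\Kt$. As in \cite{bmp}, $\K$ is first cut down to a small full subcategory containing the objects of interest. A morphism $\widehat X\to\widehat Y$ is a family of continuous maps $B\colon\K(Y,Z)\to\K(X,Z)$ with $B(k\circ g)\le k\circ B(g)$, and $\K$ embeds by $\widehat f(g)=g\circ f$. The category $\Kt$ is left distributive, and $\widehat\alpha^*(f)=\alpha^*_f$ \cite[Thms.~3.3 and 3.9]{bmp}. Thus $\widehat i$ is a strong behavioural morphism for $\widehat\alpha^*$ if and only if there is $B\colon\widehat Y\to\widehat Y$ such that
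\begin{equation}\label{eq:strong}
\alpha^*_{g\circ i}=B(g)\circ i\qquad\text{for all } g\colon Y\to Z .
\end{equation}
The projection $\Theta$ is evaluation at $g=id_Y$. In particular, \eqref{eq:strong} implies that $i$ is a weak behavioural morphism.

\subsection{Weighted systems}

By a \emph{semiring} $W$ we mean one as in \cite[\S4.3]{bmp}. It is partially ordered with least element $0$, it has binary joins and suprema of ascending $\omega$-chains, and both operations preserve these suprema. Countable sums are suprema of finite partial sums.

Let $A_\tau=A+\{\tau\}$ be a set of labels. In the Kleisli category $\K_W$ of weighted systems, a morphism $f\colon X\to Y$ assigns to each $x\in X$ a countably supported function $f(x)\colon A_\tau\times Y\to W$. The order is pointwise, and for $a\in A$
\begin{align*}
(g\circ f)(x)(\tau,z)&=\textstyle\sum_y f(x)(\tau,y)\,g(y)(\tau,z),\\
(g\circ f)(x)(a,z)&=\textstyle\sum_y f(x)(\tau,y)\,g(y)(a,z)+\sum_y f(x)(a,y)\,g(y)(\tau,z).
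\end{align*}
We take $J=\Set$, viewing a function $i$ as the morphism for which $i(x)$ has weight $1$ at $(\tau,i(x))$ and $0$ elsewhere. Then $i$ is a weak behavioural morphism exactly when $\alpha^*_i$ is constant on its fibres. This depends only on the kernel of $i$.

We consider two conditions on $W$: that its order is natural, and that right multiplication preserves joins.
\begin{gather}
a\le b\implies a+c=b\text{ for some }c,\tag{NO}\label{NO}\\
(a\vee b)\,c=ac\vee bc.\tag{RJ}\label{RJ}
\end{gather}
If $\K_W$ is left distributive then $1+1=1$, as one sees by taking for $f,g$ the two functions $1\to2$ and for $k$ the function $2\to1$. If $1+1=1$, then $+$ and $\vee$ coincide, so \eqref{LD}, \eqref{NO} and \eqref{RJ} all hold.

\section{Saturation and the double arrow construction}\label{sec:main}

We first determine when saturation can be carried out in $\K$ itself. We then turn to weighted systems and saturation in $\Kt$.

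\subsection{Categories which admit saturation}

\begin{theorem}\label{thm:sat}
The following are equivalent:
\begin{enumerate}
\item $\K$ admits saturation;
\item $f\circ\alpha\le f$ implies $f\circ(id\vee\alpha)\le f$;
\item $\alpha^*_f=f\circ\alpha^*$ for all $\alpha$ and $f$.
\end{enumerate}
In this case the weak behavioural morphisms for $\alpha$ are the strong ones for $\alpha^*$.
\end{theorem}
\begin{proof}
To get (b) from (a), take $\beta=id$. Assume (b) and let $u=\alpha^*_f$. By induction $u\circ(id\vee\alpha)^n\le u$, so $f\circ\alpha^*\le u\circ\alpha^*\le u$. The reverse inequality follows from $f\le f\circ\alpha^*$ and $\alpha^*\circ\alpha\le\alpha^*$. Assume (c) and let $f\circ\alpha\le\beta\circ f$. Then $f\le\beta^*\circ f$ and $\beta^*\circ f\circ\alpha\le\beta^*\circ\beta\circ f\le\beta^*\circ f$. Hence $f\circ\alpha^*=\alpha^*_f\le\beta^*\circ f$. The last claim is (c) for $f=i$.
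\end{proof}

\begin{theorem}\label{thm:ld}
Assume that $\K$ has binary coproducts, that cotupling is monotone, and that $J$ contains the codiagonals $X+X+X\to X$. The following are equivalent:
\begin{enumerate}
\item $\K$ is left distributive;
\item $\K$ admits saturation;
\item $\K$ admits saturation with respect to $J$;
\item for every $\alpha$, the weak behavioural morphisms for $\alpha$ are the strong ones for $\alpha^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (a) implies (b) is \cite[Thm.~3.12]{bmp}. Condition (b) contains (c), and it implies (d) by Theorem~\ref{thm:sat}.

For the converses, consider on $X+X+X$ the morphisms $\nabla=[id,id,id]$ and $\alpha=[\inj_2,\inj_1,\inj_3]$. Since $\nabla\circ\alpha=id\circ\nabla$, condition (c) gives $\nabla\circ\alpha^*\le\nabla$. So does (d). Indeed, $\alpha^*_\nabla=\nabla$, so $\nabla$ is a weak behavioural morphism and $\nabla\circ\alpha^*=\beta\circ\nabla$ for some $\beta$. Cotupling is an order isomorphism, so $(id\vee\alpha)\circ\inj_3=\inj_3$ and hence $\alpha^*\circ\inj_3=\inj_3$. Precomposing with $\inj_3$ yields $\beta=id$.

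In either case $m=\alpha^*\circ\inj_1$ satisfies $\inj_1,\inj_2\le m$ and $\nabla\circ m\le id$. For $f,g\colon X\to Y$ we have $f\vee g\le[f,g,g]\circ m$, and therefore
\[
k\circ(f\vee g)\le[k\circ f,k\circ g,k\circ g]\circ m\le(k\circ f\vee k\circ g)\circ\nabla\circ m\le k\circ f\vee k\circ g .
\]
The reverse inequality always holds.
\end{proof}

The assumptions hold for every pointwise ordered Kleisli category over a base whose binary coproducts are disjoint unions, such as sets, presheaves or spaces. They cannot simply be omitted.

\begin{example}\label{ex:ccp}
The $\omega$-continuous maps $\alpha\ge id$ on a complete lattice form a one-object \cpoj-enriched category. They model agents that add information to a constraint store, and $\alpha^*$ is the associated closure operator, as in \cite{srp}. Since $id\vee\alpha=\alpha$, this category admits saturation by Theorem~\ref{thm:sat}. On the subsets of $\{1,2,3\}$, let $f$ add $1$, let $g$ add $2$, and let $k$ add $3$ when both $1$ and $2$ are present. Then \eqref{LD} fails at the empty set.
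\end{example}

\subsection{Excessive functions over a semiring}\label{sec:exc}

In this subsection $W$ satisfies \eqref{NO}. We prove a representation result that will take the place of Theorem~\ref{thm:sat}(c).

Let $P$ be an $X\times X$ matrix over $W$ whose rows have countable support. It acts on functions $u\colon X\to W$ by $Pu(x)=\sum_yP(x,y)u(y)$, and scalars act on the right. Put $P^\#=\sum_{n\ge 0}P^n$, so that $P^\#f$ is the least $u$ with $u\ge Pu+f$. Call $u$ \emph{excessive} if $Pu\le u$. Excessive functions are closed under sums, scalar multiples and suprema of ascending $\omega$-chains. Let $Rg$ be the least excessive function above $g$, that is, the least solution of $u=g\vee Pu$. The map $R$ preserves suprema of ascending $\omega$-chains.

We write $u_S$ for the restriction of $u$ to $S$, and identify scalars with constant functions. Given a partition $X=C\sqcup S$, write $P$ in block form and put
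\[
M=P_{CC}^\#P_{CS},\qquad N=P_{SS}^\#P_{SC},\qquad P^S=P_{SS}+P_{SC}M .
\]
Grouping paths by their visits to $C$ and $S$ gives the usual elimination identities (see e.g.~\cite{dk}). For $z=P^\#f$ they read
\begin{equation}\label{eq:elim}
z_C=Mz_S+P_{CC}^\#f_C,\quad
z_S=(P^S)^\#(f_S+P_{SC}P_{CC}^\#f_C),\quad
(P^S)^\#P_{SC}=N(MN)^\# .
\end{equation}
Let $R^S$ denote the operator $R$ of the matrix $P^S$.

\begin{lemma}\label{lem:trace}
If $u$ is excessive, then $u_S$ is excessive for $P^S$. If $g$ vanishes outside $S$, then $(Rg)_S=R^Sg_S$ and $(Rg)_C=M(Rg)_S$.
\end{lemma}
\begin{proof}
If $u$ is excessive then $u_C\ge P_{CC}u_C+P_{CS}u_S$, so $u_C\ge Mu_S$ and $P^Su_S\le(Pu)_S\le u_S$. Taking $u=Rg$ shows that $Rg\ge v$, where $v_S=R^Sg_S$ and $v_C=Mv_S$. On the other hand $v\ge g$, and $v$ is excessive because $(Pv)_C=v_C$ and $(Pv)_S=P^Sv_S\le v_S$. Hence $Rg=v$.
\end{proof}

For $C\subseteq X$ let $h^C=R1_C$, where $1_C$ is the indicator function of $C$.

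\begin{definition}
Let $\CC$ be a finite family of disjoint non-empty subsets of $X$, called \emph{blocks}. A function is \emph{flat} if it is constant on each block. The family is \emph{admissible} if, for every $C\in\CC$, the function $h^C$ is flat and $R(1_Cc)=h^Cc$ for all $c\in W$. We write $L(\CC)$ for the set of linear combinations $\sum_{C\in\CC}h^Cc_C$.
\end{definition}

Let $\CC$ be admissible. Members of $L(\CC)$ are flat and excessive, and subfamilies of $\CC$ are admissible. If $S$ contains all blocks, Lemma~\ref{lem:trace} shows that $\CC$ is admissible for $P^S$, with the functions $h^C$ replaced by their restrictions.

Let $k\ge1$ be the value of $h^C$ on $C$, and call $c\in W$ \emph{$C$-stable} if $kc=c$. Stable elements are closed under countable sums and right multiplication. We use two further facts.
\begin{enumerate}[label=(S\arabic*)]
\item If $R(1_Cc)\le c$ on $C$, then $c$ is $C$-stable, because $c\le kc\le c$. This applies whenever some excessive function has the constant value $c$ on $C$. In particular $kk=k$.
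\item If $a\le b$ are $C$-stable, then $b=a+e$ with $e$ $C$-stable. Indeed, $b=a+e_0$ by \eqref{NO}, and multiplying by $k$ on the left shows that $e=ke_0$ will do.
\end{enumerate}

The next lemma is a form of the Riesz decomposition. We need it for $f=0$. The general $f$ allows an induction without subtraction.

\begin{lemma}\label{lem:riesz}
Let $\CC$ be admissible and cover $X$. Suppose that $u\ge Pu+f$, and that $u$ and $z=P^\#f$ are flat. Then $u=z+w$ for some $w\in L(\CC)$.
\end{lemma}
\begin{proof}
We use induction on the number of blocks, the case of none being trivial. Pick $C\in\CC$ and put $S=X\setminus C$, $\CC'=\CC\setminus\{C\}$ and $h=h^C$. By \emph{stable} we mean $C$-stable. The family $\CC'$ covers $S$ and is admissible for $P^S$. By Lemma~\ref{lem:trace}, every $w\in L(\CC')$ satisfies $w_C=Mw_S$.

Let $v$ be any flat excessive function. The induction hypothesis for $P^S$, with $f=0$, gives $w\in L(\CC')$ with $v_S=w_S$. So $Mv_S=w_C$ is a constant, which we denote by $\langle v\rangle$. It is stable by (S1).

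The functions $z\le u$ are flat and excessive. By (S2), $\langle u\rangle=\langle z\rangle+d$ with $d$ stable. From $u_C\ge P_{CC}u_C+P_{CS}u_S+f_C$ and \eqref{eq:elim} we obtain
\[
u_C\ \ge\ Mu_S+P_{CC}^\#f_C\ =\ z_C+d .
\]
Both $u_C$ and $z_C+d$ are stable constants. By (S2) again there is a stable $e$ with
\begin{equation}\label{eq:uC}
u_C=Mu_S+P_{CC}^\#f_C+e .
\end{equation}
Substituting this into $u_S\ge P_{SS}u_S+P_{SC}u_C+f_S$ gives
\[
u_S\ge P^Su_S+f',\qquad\text{where } f'=f_S+P_{SC}P_{CC}^\#f_C+P_{SC}\,e .
\]

We claim that $(P^S)^\#f'$ is flat. Lemma~\ref{lem:trace}, with the roles of $C$ and $S$ exchanged, gives $h_S=Nh_C$. Put $\rho=\langle h\rangle$. Every stable constant $c$ on $C$ then satisfies $Nc=h_Sc$ and $MNc=\rho c$, and $\rho c$ is again stable. Hence $(MN)^\#e$ is the stable constant $c=\sum_{n\ge0}\rho^ne$. By \eqref{eq:elim},
\[
(P^S)^\#f'=z_S+Nc=z_S+h_Sc ,
\]
which is flat.

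The induction hypothesis now gives $w\in L(\CC')$ with $u_S=z_S+h_Sc+w_S$. Inserting this into \eqref{eq:uC} and using $\rho c+e=c=h_Cc$, we find
\[
u_C=Mz_S+\rho c+w_C+P_{CC}^\#f_C+e=z_C+h_Cc+w_C .
\]
Thus $u=z+(hc+w)$.
\end{proof}

\begin{proposition}\label{prop:rep}
If $\CC$ is admissible and $g$ is flat and vanishes outside the blocks, then $Rg\in L(\CC)$.
\end{proposition}
\begin{proof}
We use induction on the number $n$ of blocks, for all $X$ and $P$ at once. For $n\le1$ the claim holds by definition, so let $n\ge2$. By Lemma~\ref{lem:trace}, applied to the union $S$ of the blocks, we may assume that $\CC$ covers $X$. By Lemma~\ref{lem:riesz} with $f=0$, it then suffices to show that $Rg$ is flat.

For $C\in\CC$ let $R_{-C}\,v=R(1_{X\setminus C}\,v)$, and put $\Phi v=\bigvee_{C\in\CC}R_{-C}\,v$. By the induction hypothesis, $R_{-C}$ sends flat functions into $L(\CC\setminus\{C\})\subseteq L(\CC)$. So $\Phi$ preserves flatness. It is also continuous, and $v\le\Phi v$ because $n\ge2$. Therefore $v=\bigvee_m\Phi^mg$ is flat and $\Phi v=v$. Since $\Phi Rg\le Rg$, we have $g\le v\le Rg$. It remains to show that $v$ is excessive, for then $v=Rg$.

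Fix $C\in\CC$ and let $u=R_{-C}\,v$. This function is flat and excessive, it is below $v$, and it equals $v$ outside $C$. Let $a\le b$ be the values of $u$ and $v$ on $C$. By (S1), $a$ is $C$-stable. So is $b$, since $R(1_Cb)\le R_{-D}\,v\le v$ for any other block $D$. By (S2), $b=a+e$ with $e$ $C$-stable. The excessive function $u+h^Ce$ lies above $v$ and equals $v$ on $C$. Hence on $C$ we have $Pv\le P(u+h^Ce)\le u+h^Ce=v$. As $C$ was arbitrary, $v$ is excessive.
\end{proof}

\subsection{Weak behavioural morphisms as strong behavioural morphisms}

\begin{theorem}[Main theorem]\label{thm:main}
Let $W$ satisfy \eqref{NO} and let $\alpha\colon X\to X$ be a system in $\K_W$. Assume that $W$ satisfies \eqref{RJ}, or that $\sum_{x'}\alpha(x)(\tau,x')\le1$ for all $x$. For a function $i\colon X\to Y$ the following are equivalent:
\begin{enumerate}
\item $i$ is a weak behavioural morphism for $\alpha$;
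\item $\widehat i$ is a strong behavioural morphism for $\widehat\alpha^*$.
\end{enumerate}
Moreover, in this case, for every $g\colon Y\to Z$ with finitely many non-zero weights there is $g'\colon Y\to Z$ such that
\begin{equation}\label{eq:rep}
\alpha^*_{g\circ i}=g'\circ\alpha^*_i .
\end{equation}
\end{theorem}
\begin{proof}
We have seen that (b) implies (a). Assume (a). Define a matrix $P$ on $X\times A_\tau$ by
\[
P((x,l),(x',l))=\alpha(x)(\tau,x'),\qquad P((x,a),(x',\tau))=\alpha(x)(a,x')
\]
for $l\in A_\tau$ and $a\in A$, with all other entries $0$. For $f\colon X\to Z$ and $z\in Z$ put $f^z(x,l)=f(x)(l,z)$. The formula for composition says that $(f\circ\alpha)^z=Pf^z$. Hence $(\alpha^*_f)^z=Rf^z$.

Take as blocks the non-empty sets $i^{-1}(y)\times\{l\}$, and write $h^{y,l}$ for the corresponding functions $h^C$. All layers $X\times\{l\}$ have the same internal weights, and for $a\in A$ the layer $X\times\{a\}$ cannot be entered from another layer. Therefore
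\begin{equation}\label{eq:h}
h^{y,\tau}(x,l)=\alpha^*_i(x)(l,y),\qquad
h^{y,a}(x,l)=\begin{cases}\alpha^*_i(x)(\tau,y)&\text{if }l=a,\\0&\text{otherwise.}\end{cases}
\end{equation}
By (a), these functions are constant on every block.

Next we check that $R(1_Cc)=h^Cc$ for each block $C$. Under \eqref{RJ}, right multiplication by $c$ sends the iterates defining $R1_C$ to those defining $R(1_Cc)$. Under the other assumption, induction on the iterates gives $\alpha^*_i(x)(\tau,y)\le1$, so $h^C=1$ on $C$. As $1_Cc\le R(1_Cc)\le h^Cc$, the two functions agree on $C$. By Lemma~\ref{lem:trace}, with $C$ in the role of $S$, they agree everywhere. Thus every finite family of blocks is admissible.

Let $g\colon Y\to Z$. The function $(g\circ i)^z$ has the constant value $g(y)(l,z)$ on $i^{-1}(y)\times\{l\}$. If $g$ has finitely many non-zero weights, Proposition~\ref{prop:rep} gives
\[
(\alpha^*_{g\circ i})^z=\textstyle\sum_{y,l}h^{y,l}\,c_{y,l,z},
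\]
where we may take all but finitely many coefficients to be $0$. By \eqref{eq:h}, this is \eqref{eq:rep} for $g'(y)(l,z)=c_{y,l,z}$.

Now let $g$ be arbitrary, and fix $z$ and two points of one block. Only countably many points can be reached from these two along non-zero entries of $P$, and they lie in countably many blocks $C_1,C_2,\dots$. Let $\gamma_m$ agree with $(g\circ i)^z$ on $C_1\cup\dots\cup C_m$ and vanish elsewhere. The value of $R\gamma$ at a point depends only on the values of $\gamma$ at points reachable from it. So at our two points $R(g\circ i)^z=\bigvee_mR\gamma_m$. By Proposition~\ref{prop:rep} each $R\gamma_m$ is a linear combination of the $h^{y,l}$, and so takes the same value at both. Hence $\alpha^*_{g\circ i}$ is constant on the fibres of $i$.

Finally, let $s\colon Y\to X$ in $\K_W$ send each point in the image of $i$ to a chosen preimage, and every other point to the zero weight function. Then $B=\widehat i\circ\widehat\alpha^*\circ\widehat s$ is a morphism $\widehat Y\to\widehat Y$, and $B(g)\circ i=\alpha^*_{g\circ i}\circ s\circ i=\alpha^*_{g\circ i}$. This is \eqref{eq:strong}.
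\end{proof}

Under \eqref{LD}, equation \eqref{eq:rep} holds with $g'=g$. The weaker form obtained above characterises the natural order.

\begin{corollary}\label{cor:iff}
Let $W$ satisfy \eqref{RJ}. Then $W$ satisfies \eqref{NO} if and only if \eqref{eq:rep} can be solved for $g'$ whenever $i$ is a weak behavioural morphism for $\alpha$ and $g$ has finitely many non-zero weights.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, let $a\le b$. Consider the system with states $x,y$ and a single silent transition of weight $a$ from $x$ to $y$, and take $i=id$. Let $g$ map to a singleton, with silent weights $b$ at $x$ and $1$ at $y$. Then $\alpha^*_g=g$. If $c_x,c_y$ are the silent weights of $g'$, then \eqref{eq:rep} gives $1=c_y$ and $b=c_x+ac_y$.
\end{proof}

\section{Applications and counterexamples}\label{sec:appl}

The examples of \cite{bmp} which are not left distributive are the weighted, fully-probabilistic and continuous-state systems. We consider them in turn.

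\subsection{Weighted and fully-probabilistic systems}

Condition \eqref{RJ} is automatic when $W$ is totally ordered, and both \eqref{NO} and \eqref{RJ} pass to products. So Theorem~\ref{thm:main} covers all systems weighted over $[0,\infty]$, over $\mathbb N\cup\{\infty\}$, over the truncated counting semirings $\{0,\dots,n\}$, over idempotent semirings, and over any product of these. For a fully-probabilistic system, $\alpha^*_i$ lists the probabilities of reaching single classes, while $\alpha^*_{g\circ i}$ is the value of an optimal stopping problem whose reward depends only on the class. The theorem says that if the former are constant on classes, then so are the latter.

\begin{corollary}\label{cor:join}
Under the assumptions of Theorem~\ref{thm:main}, the equivalence relation generated by any family of weak bisimulations is a weak bisimulation. In particular, $\approx$ is an equivalence relation and is the greatest weak bisimulation.
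\end{corollary}
\begin{proof}
Let $q$ be the quotient map of the generated equivalence. For each member of the family, with quotient map $i$, we have $q=g\circ i$ for a function $g$. By \eqref{eq:strong}, $\alpha^*_q$ is constant on the fibres of each such $i$. Hence it is constant on the fibres of $q$.
\end{proof}

\subsection{Two finite semirings}

\begin{theorem}\label{thm:nogo}
There are commutative semirings $W_4$ and $W_{16}$, with $4$ and $16$ elements, such that $W_4$ satisfies \eqref{RJ}, $W_{16}$ satisfies \eqref{NO}, and over each of them some finite system has non-transitive weak bisimilarity. For these systems, no coalgebra of any endofunctor on $\Set$ has $\approx$ as its strong behavioural equivalence.
\end{theorem}
\begin{proof}
The last claim follows from the first, since pushouts of coalgebras exist and make behavioural equivalence transitive. Our systems have only silent transitions, given by a matrix $P$. A partition is then a weak bisimulation exactly when, for each class $C$, the least solution $h^C$ of $h=1_C\vee Ph$ is constant on classes.

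\emph{The semiring $W_4$.} Take the chain $0<\varepsilon<1<\infty$. Let $\varepsilon+\varepsilon=\varepsilon$, and let every other sum of two non-zero elements be $\infty$. Let $\infty\cdot\infty=\infty$, and $\varepsilon w=\varepsilon$ for $w\ne0$. Addition is associative, since a sum of two or more non-zero terms is $\varepsilon$ if all terms are $\varepsilon$ and is $\infty$ otherwise. Multiplication is the minimum for the ordering $0,\varepsilon,\infty,1$. Multiplication by $\varepsilon$ and by $\infty$ is additive, and both operations are monotone. So $W_4$ is a semiring, and it satisfies \eqref{RJ} because it is a chain.

Consider the system
\[
x\xrightarrow{\,1\,}b,\qquad x'\xrightarrow{\,1\,}b,\qquad x'\xrightarrow{\,\varepsilon\,}d,\qquad b\xrightarrow{\,\varepsilon\,}d .
\]
The partition $\{x,x'\},\{b\},\{d\}$ is a weak bisimulation: its three functions $h^C$ take the values $1,1,\varepsilon$ at both $x$ and $x'$. So is $\{x,b,d\},\{x'\}$, whose two functions are constantly $1$ and $0$ on the first class. Thus $x'\approx x\approx d$.

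Suppose that a weak bisimulation has a class $C$ containing $x'$ and $d$, and let $D$ be the class of $b$. Then $h^D(d)=h^D(x')\ne0$, so $D=C$. But now $h^C(x')=1\vee(1+\varepsilon)=\infty$, whereas $h^C(d)=1$. Hence $x'\not\approx d$.

\emph{The semiring $W_{16}$.} Let $G=\{1,p,p^2,q,q^2\}$ be the submonoid of $(\mathbb Z^3,\cdot)$ generated by $p=(0,-1,-1)$ and $q=(0,0,-1)$. The \emph{sign} of an element is its last coordinate. Extend $G$ to a commutative monoid $G'=G\cup\{e,\omega\}$ in which $\omega$ is absorbing, $pe=e$, and $qe=ee=\omega$.

In the monoid semiring $\mathbb N[G']$, call a formal sum \emph{good} if it is a subsum of $m+m'+e$ for some $m,m'\in G$ of equal sign, and \emph{bad} otherwise. We identify
\begin{itemize}[itemsep=0pt]
\item all good sums $m+m'$ of sign $+$ to an element $a_+$, and those of sign $-$ to $a_-$;
\item all good sums $m+m'+e$ to an element $\pi$;
\item all bad sums to an element $\infty$.
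\end{itemize}
To see that this is a congruence, it suffices to add and to multiply by a single $t\in G'$. Adding $t$ sends the class $a_\pm$ into $\pi$ if $t=e$ and into $\infty$ otherwise, and it sends $\pi$ and $\infty$ into $\infty$. Multiplying by $t\in G$ fixes or swaps $a_+$ and $a_-$, sends $\pi$ into $\pi$ or $\infty$ according as $te=e$ or $te=\omega$, and keeps bad sums bad. Multiplying by $e$ or $\omega$ sends all four classes into $\infty$.

Let $W_{16}$ be the quotient, with its natural order. Its levels are
\[
\{0\},\qquad G\cup\{e\},\qquad\{a_+,a_-\}\cup\{m+e\mid m\in G\},\qquad\{\pi\},\qquad\{\infty\}.
\]
Every element other than $\infty$ is below $\pi$, and two distinct atoms have at most one common upper bound on the next level. So binary joins exist. For distinct $m,m'\in G$, the join $m\vee m'$ is $a_\pm$ if both have sign $\pm$, and $\pi$ if the signs differ.

Consider the system with transitions $b\to c$, $c\to b$, $d\to d$ of weight $p$, and transitions $b'\to c'$, $c'\to b'$, $d'\to d'$ of weight $q$. We have $1\vee p^2=1\vee q^2=a_+$ and $pa_\pm=qa_\pm=a_\mp$. Hence $h^{\{b,b'\}}$ equals $a_+$ at $b,b'$ and $a_-$ at $c,c'$, and symmetrically for $h^{\{c,c'\}}$. So $\{b,b'\},\{c,c'\},\{d\},\{d'\}$ is a weak bisimulation.

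Since $1\vee p=1\vee q=\pi$, $p\pi=\pi$ and $q\pi=\infty$, the least solutions of $w=1\vee pw$ and $w=1\vee qw$ are $\pi$ and $\infty$. It follows that $\{b,c,d\},\{b',c',d'\}$ is a weak bisimulation, so $d\approx b\approx b'\approx d'$. It also follows that $h^C(d)=\pi\ne\infty=h^C(d')$ for every set $C$ containing $d$ and $d'$. Hence $d\not\approx d'$.
\end{proof}

The proof of Corollary~\ref{cor:join} uses only \eqref{eq:strong}, so the equivalence in Theorem~\ref{thm:main} fails for both systems. The size of $W_4$ is optimal, since a semiring with at most three elements is a naturally ordered chain.

\subsection{Continuous-state stochastic systems}\label{sec:meas}

Let $A$ be countable and let $i\colon X\to Y$ be a measurable map of standard Borel spaces. Let $\alpha$ be a sub-probability kernel from $X$ to $A_\tau\times X$. Kernels compose as in $\K_W$, with integrals in place of sums.

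We first describe $\alpha^*_i$. The definition of $P$ in the proof of Theorem~\ref{thm:main} now gives a sub-Markov kernel on $X\times A_\tau$. Let $(\xi_n)$ be the associated, possibly killed, Markov chain, and put $\bar\imath=i\times id$. For measurable $U\subseteq Y$ we have
\begin{equation}\label{eq:range}
\alpha^*_i(x)(\{l\}\times U)=\mathbb E_{(x,l)}\,\bigl|\{\bar\imath(\xi_n)\mid n\ge0\}\cap(U\times\{\tau\})\bigr| .
\end{equation}
Indeed, let $\nu_m$ be the kernel given by the right-hand side with $n\le m$. Then $\nu_0=i$, and $\nu_m\circ\alpha$ counts the values taken at times $1,\dots,m+1$. The measure $(\nu_m\circ\alpha)(x)$ has mass at most $1$ at $(\tau,i(x))$, and raising this mass to $1$ gives $\nu_{m+1}(x)$. So $\nu_{m+1}=i\vee\nu_m\circ\alpha$, and \eqref{eq:range} follows by monotone convergence.

\begin{proposition}\label{prop:meas}
Weak bisimilarity of continuous-state stochastic systems is not transitive.
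\end{proposition}
\begin{proof}
Let $X=[0,1]\sqcup\{d,x,x',y,y'\}$. Each point of $[0,1]$ moves silently to a uniformly distributed point of $[0,1]$, and $d$ moves silently to itself. The states $x$ and $y$ perform $a$ or $b$ with probabilities $\frac12,\frac12$, while $x'$ and $y'$ do so with probabilities $\frac13,\frac23$. In doing so, $x$ and $x'$ move to a uniform point of $[0,1]$, while $y$ and $y'$ move to $d$.

Let $i$ identify only $x$ and $x'$. By \eqref{eq:range}, for $l\in\{a,b\}$ both $\alpha^*_i(x)$ and $\alpha^*_i(x')$ give $\{l\}\times U$ the mass $\infty$ if $U\cap[0,1]$ has positive Lebesgue measure, and $0$ otherwise. Their silent parts agree too, so $x\approx x'$. By \eqref{eq:range}, the map with fibres $[0,1]\cup\{d\}$, $\{x,y\}$ and $\{x',y'\}$ is also a weak behavioural morphism. Hence $y\approx x\approx x'\approx y'$. However, for every $i$ the measures $\alpha^*_i(y)$ and $\alpha^*_i(y')$ give $\{a\}\times Y$ the masses $\frac12$ and $\frac13$.
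\end{proof}

In this example infinite masses conceal probabilities. If they are excluded, we recover \eqref{eq:strong} for the one-point space $Z$, that is, for all measurable rewards.

\begin{theorem}\label{thm:meas}
Let $i$ be a weak behavioural morphism for $\alpha$. Assume that $Y$ is a countable union of measurable sets $Y_m$ with $\alpha^*_i(x)(\{l\}\times Y_m)<\infty$ for all $x$, $l$ and $m$. Then for every kernel $g$ from $Y$ to $A_\tau\times1$ there is a kernel $B(g)$ with $\alpha^*_{g\circ i}=B(g)\circ i$.
\end{theorem}

By \eqref{eq:range}, the finiteness assumption always holds when $Y$ is countable.

\section{Conclusions and future work}\label{sec:concl}

Within a pointwise ordered Kleisli category, the double arrow construction is correct exactly under left distributivity. Saturation in lax presheaves reaches further: it gives a true reduction of weak to strong bisimulation over all semirings satisfying \eqref{NO} and \eqref{RJ}. No construction gives such a reduction for all \cpoj-enriched Kleisli categories.

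\paragraph{Related work}
The framework, the category $\Kt$ and the sufficiency of \eqref{LD} come from \cite{brengos,bmp}. Condition (b) of Theorem~\ref{thm:sat} is a variant of an induction axiom of Kleene algebra \cite{kozen}. The morphism $m$ in the proof of Theorem~\ref{thm:ld} plays the role of a generic effect for the join \cite{pp}.

Baier and Hermanns \cite{bh} introduced weak bisimulation for fully probabilistic systems and showed that it agrees with branching bisimulation. Sokolova, de Vink and Woracek \cite{svw} obtained it as strong bisimilarity of a system that records the probabilities of reaching sets of states. This is the closest precedent for Theorem~\ref{thm:main}, and corresponds to probabilistic weights and $g$ in $J$. In that case Corollary~\ref{cor:join} is not new. Weak bisimulation over general semirings was introduced in \cite{mp,gp}.

Goncharov and Pattinson prove the double arrow construction correct for algebraic operations, and the idea of saturating weighted systems in a continuation monad is theirs \cite[\S6]{gp}. They also state that weak bisimulations are closed under generated equivalences \cite[\S4]{gp}, and they apply their framework to the join of a continuous semiring \cite[\S5]{gp}. By Theorem~\ref{thm:nogo}, neither the closure property nor the reduction holds for all such semirings. The difficulty is that their operations must be natural transformations, and the pointwise join is natural only if $1+1=1$. For the same reason, no injective monad morphism turns this join into an algebraic operation when $1+1\neq1$. So Theorem~\ref{thm:main} cannot be obtained by such a transfer, even for $[0,\infty]$.

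Excessive functions, induced chains and the Riesz decomposition are classical for Markov chains \cite{ksk}, and have max-plus analogues \cite{agw}. Section~\ref{sec:exc} adapts these ideas to partitions and to semirings with neither subtraction nor idempotence. Appendix~\ref{sec:app} uses the domination principle of potential theory and the penalty method for obstacle problems \cite{bl}.

\paragraph{Final remarks and open questions}
Although neither \eqref{NO} nor \eqref{RJ} can be omitted, we have not determined the exact class of semirings for which (a) and (b) of Theorem~\ref{thm:main} are equivalent. The equivalence passes to subsemirings closed under joins and suprema, such as $\{0\}\cup[1,\infty]$, and these need not be naturally ordered. We also leave open whether Theorem~\ref{thm:meas} extends to arbitrary spaces $Z$.

\appendix
\section{Longer proofs}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:meas}]
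We use the notation of Section~\ref{sec:meas}. Excessive functions and $R$ are defined as before, now for measurable functions with values in $[0,\infty]$. Call a function on $X\times A_\tau$ \emph{flat} if it has the form $\psi\circ\bar\imath$ with $\psi$ measurable, and call a set flat if its indicator is. Pointwise limits of sequences of flat functions are flat. We must show that $R\gamma$ is flat for every flat $\gamma\ge0$.

For $\phi=\psi\circ\bar\imath$ with $\psi\ge0$, let $V\phi(\xi)$ be the expectation, starting from $\xi$, of the sum of $\psi$ over the set $\{\bar\imath(\xi_n)\mid n\ge0\}$. The operator $V$ is linear and has the following properties.
\begin{enumerate}[label=(V\arabic*)]
\item $V\phi$ is flat. For $\phi$ the indicator of $i^{-1}(U)\times\{\tau\}$, this follows from \eqref{eq:range} and $\alpha^*_i=\beta\circ i$. Other layers reduce to this one as in \eqref{eq:h}, and general $\phi$ follow by monotone convergence.
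\item $V\phi\ge\phi$, and $V\phi$ is excessive. Indeed, $\phi$ and $PV\phi$ are the corresponding expectations for $n=0$ and for $n\ge1$.
\item If $u$ is excessive and $V\phi\le u$ on $\{\phi>0\}$, then $V\phi\le u$ everywhere. Indeed, let $\sigma$ be the first entrance time of $\{\phi>0\}$. Values taken before $\sigma$ contribute nothing, so the strong Markov property and optional stopping give
\[
V\phi(\xi)=\mathbb E_\xi[V\phi(\xi_\sigma);\sigma<\infty]\le\mathbb E_\xi[u(\xi_\sigma);\sigma<\infty]\le u(\xi).
\]
\end{enumerate}

\emph{Reduction to the bounded case.} We may assume that the $Y_m$ increase. Put $D_m=i^{-1}(Y_m)\times A_\tau$. By \eqref{eq:range} and the assumption, $V1_{D_m}$ is finite everywhere. So the flat sets $D_{m,r}=D_m\cap\{V1_{D_m}\le r\}$ increase to $D_m$ as $r\to\infty$. Constants are excessive, so (V3) gives $V1_{D_{m,r}}\le r$ everywhere. Since $R$ preserves ascending suprema, we may assume that $\gamma$ is bounded and vanishes outside a flat set $D$ with $V1_D\le r$, for some $r>0$.

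\emph{A penalised equation.} On the Banach space of bounded real flat functions, define
\[
Tu=V\bigl(1_D(\gamma-u)^+\bigr).
\]
This map is $r$-Lipschitz. Let $\lambda\ge0$, and put $w=u-\lambda Tu$, $w'=u'-\lambda Tu'$ and $\delta=\|w-w'\|$. With $\phi=\lambda1_D\bigl((\gamma-u)^+-(\gamma-u')^+\bigr)$ we have
\[
u-u'=w-w'+V\phi^+-V\phi^- .
\]
Where $\phi>0$ we have $u<u'$, and hence $V\phi^+\le\delta+V\phi^-$. By (V2) and (V3) this inequality holds everywhere. Exchanging $u$ and $u'$, we conclude that $\|u-u'\|\le2\delta$.

So $id-\lambda T$ is injective, and if it is surjective then its inverse is $2$-Lipschitz. In that case, for $0\le t\le1/(4r)$ and any $w$, the map $u\mapsto(id-\lambda T)^{-1}(w+tTu)$ is a contraction. Hence $id-(\lambda+t)T$ is surjective as well. Starting from $\lambda=0$, we find for every $\lambda>0$ a flat $u_\lambda$ with $u_\lambda=\lambda Tu_\lambda$.

\emph{Passage to the limit.} Since $u_\lambda\ge0$ and $\gamma$ vanishes outside $D$, we have $u_\lambda=V\phi$ with $\phi=\lambda(\gamma-u_\lambda)^+$. Where $\phi>0$ we have $u_\lambda<\gamma\le R\gamma$, so $u_\lambda\le R\gamma$ by (V3). By (V2), $u_\lambda\ge\lambda(\gamma-u_\lambda)$, so $(1+1/\lambda)u_\lambda$ is an excessive function above $\gamma$. Therefore
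\[
u_\lambda\le R\gamma\le(1+1/\lambda)\,u_\lambda .
\]
Thus $R\gamma=\lim_{\lambda\to\infty}u_\lambda$, which is flat.
\end{proof}

\end{document}
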